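\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\negl}{\mathsf{negl}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\title{Approximately Counting Knapsack Solutions\\ in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The \#Knapsack problem asks how many subsets of $n$ weighted items have total weight at most $T$. [Feng and Jin, SODA 2025] gave a randomized $(1\pm\eps)$-approximation in $\tO(n^{1.5}\eps^{-2})$ time, and recent work has reduced this to $O(n+\eps^{-1-\delta})$ for every fixed $\delta>0$. These algorithms read every weight.

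We show that the linear term is needed only because the input is unordered. Given the weights as a sorted array, we compute a $(1\pm\eps)$-approximation in $\tO((n/\eps)^{2/3}+\eps^{-2})$ time. We also prove that $\Omega(\min\{n,(n/\eps)^{2/3}\})$ weights must be read. The running time is therefore optimal up to logarithmic factors for all $\eps\ge n^{-1/2}$, and for smaller $\eps$ no sublinear algorithm exists. Without sortedness, or without randomness, $\Omega(n)$ weights must be read even for constant $\eps$.

The algorithm has two parts:
\begin{itemize}
\item We overwrite groups of consecutive items with copies of a random member. This preserves the count, because lighter items either make a group irrelevant or prevent the subset sums from concentrating near $T$.
\item We count the solutions of the resulting high-multiplicity instance without expanding it. For this we prove that, after a few items are trimmed from each weight class, the typical subset sums lie in $\tO(\sqrt n)$ short intervals.
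\end{itemize}
\end{abstract}

\section{Introduction}

Given nonnegative integer weights $W_1,\dots,W_n$ and a capacity $T$, the (Zero-One) \#Knapsack problem asks for the size of
\[
\Omega=\Big\{X\subseteq[n]:\sum_{i\in X}W_i\le T\Big\},
\]
the set of vertices of the Boolean cube in a half-space. The problem is \#P-hard and is a standard test case for approximate counting. An FPRAS for it runs in time polynomial in the input size and $1/\eps$, and returns a number in $(1\pm\eps)|\Omega|$ with probability at least $2/3$.

Morris and Sinclair \cite{MS04} obtained the first FPRAS, using a Markov chain. Dyer \cite{Dyer03} combined randomized rounding with dynamic programming to reach time $\tO(n^{2.5}+n^2/\eps^2)$. Feng and Jin \cite{FJ25} improved this to $\tO(n^{1.5}/\eps^2)$ and asked for a near-linear algorithm. Jin, Park and Saha \cite{JPS26} gave one, with running time $\tO(n/\eps^2)$. Chen, Ma, Mao and Zhang \cite{CMMZ26} then achieved $O_\delta(n+\eps^{-1-\delta})$ for every fixed $\delta>0$. In a parallel line of work on deterministic schemes, the bound has gone from $\tO(n^3/\eps)$ \cite{GKMSVV11} to $\tO(n^{2.5}/\eps^{1.5})$ \cite{GMW18} and $\tO(n^{2.4}/\eps^{1.4})$ \cite{JPS27}.

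Linear time looks like the end of the road, since changing a single weight can double the answer. But the hard instances behind this objection hide one light item in an unordered list, whereas algorithms such as those of \cite{FJ25,JPS27} begin by assuming that the weights are sorted. This suggests the following question.
\begin{center}
\emph{Once the weights are sorted, how much time does approximating \#Knapsack take?}
\end{center}

\subsection{Our results}

For constant $\eps$, the answer is $n^{2/3}$ up to logarithmic factors.

\begin{theorem}[Sublinear-time FPRAS, main]\label{thm:main}
Given random access to a sorted array $0\le W_1\le\dots\le W_n\le T$, there is an FPRAS for \#Knapsack that runs in time
\[
\tO\big((n/\eps)^{2/3}+\eps^{-2}\big).
\]
\end{theorem}

We use the word-RAM with $O(\log(nT/\eps))$-bit words, and the output is a floating-point number. The notation $\tO(\cdot)$ hides a polynomial in $\log(nT/\eps)$. In the model of \cite{FJ25}, where $T$ has $O(\log(n/\eps))$ bits, this is a polynomial in $\log(n/\eps)$. We do not optimize its degree. The weights and the capacity are arbitrary, and no preprocessing is assumed beyond the order.

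The exponents are optimal, and both sortedness and randomness are necessary.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $n$ be sufficiently large and $0<\eps\le1/4$. Consider algorithms that $(1\pm\eps)$-approximate $|\Omega|$ with probability at least $2/3$ on instances with $T\le n^2$. In the worst case:
\begin{enumerate}
\item on sorted arrays, every such algorithm reads $\Omega(\min\{n,(n/\eps)^{2/3}\})$ entries;
\item on sorted arrays, every deterministic one reads $\Omega(n)$ entries;
\item on unsorted arrays, every such algorithm reads $\Omega(n)$ entries.
\end{enumerate}
\end{theorem}

If $\eps\ge n^{-1/2}$, then $\eps^{-2}\le(n/\eps)^{2/3}\le n$, so the two theorems match. If $\eps<n^{-1/2}$, the lower bound is linear and we may run the algorithm of \cite[Theorem 1.1]{CMMZ26}. This gives the following.

\begin{corollary}
For every fixed $\delta>0$, sorted \#Knapsack has an FPRAS with running time $\tO(\min\{n,(n/\eps)^{2/3}\}+\eps^{-1-\delta})$. Its complexity for $n^{-1/(1+\delta)}\le\eps\le1/4$ is $\min\{n,(n/\eps)^{2/3}\}$, up to logarithmic factors.
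\end{corollary}

To our knowledge, Theorem~\ref{thm:main} is the first sublinear-time FPRAS for the problem. On unsorted input, sorting first gives time $\tO(n+\eps^{-2})$. This improves on \cite{FJ25,JPS26} but not on \cite{CMMZ26}, so our gain over the best previous bound is for sorted input.

\subsection{Technical overview}

\subsubsection{Where the exponent comes from}
Following \cite{JPS26}, we use exponential tilting. For a suitable $\lambda$, the count is within a factor $O(n)$ of $e^{\lambda T}\prod_i(1+e^{-\lambda W_i})$. So we should at least be able to estimate $\sum_i\ln(1+e^{-\lambda W_i})$ to additive error $\eps$. This is a sum of $n$ bounded monotone terms. Adaptive stratified sampling with $s$ probes estimates such a sum with error $O(n/s^{3/2})$, which is the optimal rate for monotone integration \cite{Novak92}. Solving $n/s^{3/2}=\eps$ gives $s=(n/\eps)^{2/3}$.

The difficulty is the remaining factor of up to $O(n)$, which depends on the arithmetic of the weights. It is not even continuous. If all weights are equal and divide $T$, an arbitrarily small perturbation can change the count by a polynomial factor.

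\subsubsection{Guarded sampling}
We overwrite a group of consecutive items only if it is much narrower than the gaps between many lighter groups, which we call \emph{guards}. The analysis has two cases.

If the guards are rarely selected, then so are the overwritten items. The old and new groups interlace, so all the changes together cost no more than deleting one group. This is the shifting idea of linear grouping \cite{FL81}; see also \cite{JPS27}.

If the guards are often selected, then exchanging one guard item for another shows that few subsets have weight near $T$. This is a mapping argument in the style of \cite{Dyer03,FJ25}. It allows us to smooth the threshold and replace the groups one at a time, as in Lindeberg's method. The first-order errors form a martingale.

\subsubsection{Counting with multiplicities}
The new instance has few distinct weights but still $n$ items, so the linear-time algorithms cannot be run on it. We use three ideas from \cite{CMMZ26}: separating a few exceptional items from a core, writing the threshold as a sum of randomly periodized smooth windows, and evaluating characteristic functions through an entire function. Their core is a generalized arithmetic progression found by lattice reduction. Ours, the set of \emph{inner items}, is defined by ranks alone.

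The main obstacle is that the subsets just above the threshold may outnumber the solutions by a polynomial factor, so additive Fourier estimates are too weak. Let $h$ be the scale at which the count starts to jump. We prove that, however small $h$ is, the tilted sum of the inner items lies in $\tO(\sqrt n)$ intervals of length $h$. A random period of about $\sqrt n\,h$ then isolates the interval that matters.

\subsection{Open problems}
Our bounds determine the number of entries read for every $\eps$, up to logarithmic factors. They do not determine the running time when $\eps$ is below $1/n$. It would also be interesting to remove the dependence on $\log T$, which the bound of \cite{CMMZ26} avoids.

\subsection*{Paper Organization}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:struct} proves the structural lemma on inner items, and Section~\ref{sec:prim} develops the counting subroutines. Section~\ref{sec:main} gives the main algorithm. Section~\ref{sec:lower} proves the lower bounds.

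\section{Preliminaries}\label{sec:pre}

\subsection{Basic notations and assumptions}
Zero weights are found by binary search, and each doubles the answer. Hence an \emph{instance} $A$ is a list of integer weights in $[1,T]$, in which items of equal weight are distinct. We assume $n\ge2$ and $\eps\le1/2$. Write $W_X=\sum_{i\in X}W_i$ and
\[
N_A(x)=|\{X\subseteq A:W_X\le x\}|.
\]
We omit the subscript when the instance is clear. An instance is given in \emph{compressed form} as a sorted list of $D$ pairs (weight, multiplicity). After $\tO(D)$ preprocessing, we can find the item of a given rank, or the rank of a given weight, in $\tO(1)$ time.

Let $L=\lceil C_0\ln(nT/\eps)\rceil$, where $C_0$ is a sufficiently large constant. A quantity is \emph{negligible}, written $\negl$, if it is $e^{-\Omega(L)}$. The constants in $O(\cdot)$ and $\Omega(\cdot)$ in our error estimates do not depend on $C_0$. Thus multiplying by a fixed polynomial in $nT/\eps$ and $L$ preserves negligibility. Real numbers are handled with $\mathrm{poly}(L)$ bits of precision.

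We use two elementary facts. Both also hold when only subsets of size at most $K$ are counted.
\begin{itemize}
\item[(F1)] If each item of $A_1$ can be mapped to a different item of $A_2$ of no larger weight, then $N_{A_1}(x)\le N_{A_2}(x)$.
\item[(F2)] If $X$ is uniform among the subsets of weight at most $x$, and $W_i\ge W_j$, then $\Pr[i\in X]\le\Pr[j\in X]$. Indeed, exchanging $i$ for $j$ is injective on the sets containing $i$ but not $j$.
\end{itemize}

\subsection{Probability background}
Consider a sum of independent variables, each within $\beta$ of its mean, with total variance at most $v$. By Bernstein's inequality, it is within $\sqrt{Lv}+L\beta$ of its mean except with negligible probability. By Kolmogorov's inequality, a martingale that starts at $0$ and has total variance $v$ ever leaves $[-y,y]$ with probability at most $v/y^2$.

For $\lambda\ge0$, the \emph{tilted distribution} $Q$ selects each item $i$ independently with probability $p_i=1/(1+e^{\lambda W_i})\le1/2$. Put
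\[
Z_A=\prod_{i\in A}(1+e^{-\lambda W_i}),\qquad B_A=e^{\lambda T}Z_A.
\]
Then $Q(X)=e^{-\lambda W_X}/Z_A$. So every family $\mathcal F$ of subsets of weight at most $T+y$ satisfies
\begin{equation}\label{eq:tilt}
|\mathcal F|\le e^{\lambda y}B_A\cdot Q(\mathcal F).
\end{equation}
Call $\lambda$ \emph{tight} for $A$ if $1/(nT)\le\lambda\le\ln(nT)+1$ and $B_A\le30nN_A(T)$. The next lemma is essentially from \cite{JPS26}; the first paragraph of its proof follows \cite{CMMZ26}.

\begin{lemma}\label{lem:tight}
A tight $\lambda$ exists, and can be found in $\tO(D)$ time from the compressed form.
\end{lemma}
\begin{proof}
We first show that $\min_{\lambda\ge0}B\le4nN(T)$. If $N(T)\ge2^{n-1}$, take $\lambda=0$. Otherwise, by continuity, choose $\lambda$ with $Q(W_X\le T)=1/2$. The Efron--Stein inequality gives $1/4\le\sum(1-p_i)Q(X\cup\{i\})$, where the sum is over pairs $(X,i)$ with $W_X\le T<W_{X\cup\{i\}}$. There are at most $nN(T)$ terms, each at most $1/B$.

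The function $\ln B$ is convex in $\lambda$, with derivative $T-\Ex_Q[W_X]$. This derivative has absolute value at most $nT$ and is positive for $\lambda\ge\ln(nT)$. Bisect $[0,\ln(nT)]$, evaluating the derivative to precision $1/L$. We end within $1/(nT)$ of the minimizer, or at a point where the derivative has absolute value at most $2/L$. In both cases $\ln B$ is within $1$ of its minimum. Adding $1/(nT)$ to $\lambda$ gives $B\le4e^2nN(T)\le30nN(T)$.
\end{proof}

\section{Structural properties of the inner items}\label{sec:struct}

Fix an instance and a tight $\lambda$. For $j\in[L]$, \emph{class} $j$ consists of the items with $j-1<\lambda W_i\le j$. With $q_j=e^{-j}$, these items have $q_j/2\le p_i\le3q_j$. Let $t_j$ be the least power of two with $t_jq_j\ge L^{11}$, so $t_jq_j<2L^{11}$.

A class is \emph{thick} if it has at least $8t_j$ items. From each thick class, remove the $t_j$ lightest and the $t_j$ heaviest items. The remaining items of the thick classes form the set $I$ of \emph{inner items}. All other items of the $L$ classes form the set $E$ of \emph{exceptional items}.

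We have $\sum_{i\in E}p_i\le48L^{12}$. The items outside all classes have $\sum p_i\le ne^{-L}$. Put $K=100L^{12}$. By Bernstein's inequality and \eqref{eq:tilt},
\begin{equation}\label{eq:split}
(1-\negl)N(T)\le\sum_{Y\subseteq E,\ |Y|\le K}N_I(T-W_Y)\le N(T).
\end{equation}

Define the \emph{jump scale} $h$ as the largest power of two, possibly less than $1$, such that
\begin{equation}\label{eq:h}
h\le1/\lambda\qquad\text{and}\qquad N(T+h)\le100N(T).
\end{equation}
Since the weights are integers, $h\ge1/(2L)$. Let $S=W_{X\cap I}$, where $X\sim Q$. The goal of this section is the following lemma.

\begin{lemma}[Covering]\label{lem:cover}
There are $R=L^{15}\lceil\sqrt n\,\rceil$ intervals of length $h$ whose union contains $S$ except with negligible probability.
\end{lemma}

The proof rules out moves that would make the jump scale larger. Let $J_1,\dots,J_r$ be disjoint sets of items with $k_s:=\sum_{i\in J_s}p_i\ge L^2$. Let $l_s$ and $u_s$ be the smallest and largest weights in $J_s$. For $a\in\Z^r$, an \emph{$a$-move} changes a subset by adding $a_s$ items of $J_s$ when $a_s>0$ and removing $|a_s|$ items of $J_s$ when $a_s<0$. It lowers the weight by an amount between
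\[
\alpha=\sum_{a_s<0}|a_s|l_s-\sum_{a_s>0}a_su_s
\qquad\text{and}\qquad
\beta=\sum_{a_s<0}|a_s|u_s-\sum_{a_s>0}a_sl_s.
\]
Put $\|a\|=\sum_s|a_s|/\sqrt{k_s}$, and call the move \emph{short} if $\|a\|\le1/L$.

\begin{lemma}[Exchange]\label{lem:exchange}
If a short move has $\alpha\ge0$ and $\beta\le3/\lambda$, then $N(T+\alpha)\le100N(T)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cover} using Lemma~\ref{lem:exchange}]
Let $\rho=L^6h$. Inner weights are at most $L/\lambda$, so $S$ is within $2L^2\sqrt n/\lambda$ of its mean except with negligible probability. This proves the lemma if $\rho\ge1/\lambda$. Assume now that $\rho<1/\lambda$. The maximality of $h$ and Lemma~\ref{lem:exchange} give
\begin{equation}\label{eq:nomove}
\text{no short move has both $\alpha\ge2h$ and $\beta\le3/\lambda$.}
\end{equation}

\paragraph{Within a class.}
Fix a thick class with weights $v_1\le\dots\le v_m$ and parameters $q,t$. For powers of two $i\in[t,m/2]$, let $r_i=v_{m+1-i}-v_i$. We claim that
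\begin{equation}\label{eq:range}
r_i\sqrt{iq}\le\rho\qquad\text{for all such }i.
\end{equation}
It suffices to consider an $i$ that maximizes $r_i\sqrt i$, and we may assume $r_i>0$. Consider the move that removes $a$ items with ranks in $(m-i,m-i/2]$ and adds $a$ items with ranks in $(i/2,i]$. Both sets have $k_s\ge iq/4$, so the move is short if $a\le\sqrt{iq}/(4L)$. It has $\alpha=ar_i$.

For $a=1$ the move is short and $\beta\le1/\lambda$, so \eqref{eq:nomove} gives $r_i<2h$. If $i=t$, this proves \eqref{eq:range}, because $tq<2L^{11}$. If $i>t$, maximality gives $r_{i/2}\le\sqrt2\,r_i$. Take $a=\lceil2h/r_i\rceil\le4h/r_i$. Then $\alpha\ge2h$ and $\beta\le ar_{i/2}\le6h\le3/\lambda$. By \eqref{eq:nomove} the move is not short, so $r_i\sqrt{iq}<4La\,r_i\le16Lh\le\rho$. This proves the claim.

Let $c_j$ be a median weight of the thick class $j$, and let $\kappa_j$ be the number of its inner items in $X$. Write
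\[
S=\sum_j\kappa_jc_j+S',
\]
where $S'$ is the sum of the offsets of the selected inner items from their class medians. At most $2i$ items of a class have rank in $(i,2i]$, counted from the nearer end, and their offsets are at most $r_i$ in absolute value. By \eqref{eq:range}, they contribute at most $2i\cdot3q\cdot r_i^2\le6\rho^2$ to the variance of $S'$. Hence $S'$ has variance at most $6L^2\rho^2$, and every offset has absolute value at most $\rho$. So $S'$ is within $L^2\rho$ of its mean except with negligible probability.

\paragraph{Across classes.}
In each thick class $j$, let $i$ be the power of two in $(m/8,m/4]$, and let $J_j$ consist of the ranks in $(i,m-i]$. Then
\[
2L^{11}\le mq/4\le k_j\le3mq.
\]
By \eqref{eq:range}, the weights in $J_j$ are within $5\rho/\sqrt{k_j}$ of $c_j$. So for a short $a$-move on these sets, both $\alpha$ and $\beta$ are within $5\rho/L$ of $-a\cdot c$. Applying \eqref{eq:nomove} to $a$ and to $-a$, we see that every short $a$ has $|a\cdot c|\le\rho$ or $|a\cdot c|>1/\lambda$. Consequently the set
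\[
\mathcal S=\{a\cdot c:\ a\text{ integral},\ \|a\|\le1/(2L)\}
\]
meets each interval of length $1/\lambda$ in a set of diameter at most $\rho$.

Except with negligible probability, $\kappa=\kappa^0+a$, where $\kappa^0$ is the rounded mean and $|a_j|\le L\sqrt{k_j}$ for all $j$. In that case $\|a\|\le L^2$. Dividing coordinatewise and rounding towards zero, write
\[
a=2L^3a'+a'',\qquad |a''_j|<2L^3.
\]
Then $\|a'\|\le1/(2L)$ and $\|a''\|\le2L^4/\sqrt{2L^{11}}\le1/(2L)$, so $a'\cdot c$ and $a''\cdot c$ belong to $\mathcal S$. Since $c_j\le L/\lambda$ and $k_j\le n$, we have $|a'\cdot c|\le\sqrt n/\lambda$ and $|a''\cdot c|\le2L^5/\lambda$. These two numbers therefore lie in $O(\sqrt n)$ and $O(L^5)$ fixed intervals of length $\rho$, respectively.

It follows that $S$ lies in $O(L^5\sqrt n)$ fixed intervals of length $O(L^3\rho)=O(L^9h)$. Subdividing them proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
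Call $X$ typical if $\kappa_s=|X\cap J_s|$ is within $2\sqrt{Lk_s}$ of $k_s$ for every $s$. By \eqref{eq:tilt}, there are at most $\negl\cdot N(T)$ atypical sets of weight at most $T+\alpha$.

Fix a typical vector $\kappa$, and fix the part of $X$ outside $\bigcup_sJ_s$. The $a$-moves form a biregular bipartite graph between the sets with vector $\kappa$ and those with vector $\kappa+a$. Each neighbor of a set of weight at most $T+\alpha$ is a solution. So the number of such sets is at most the number of solutions on the other side, multiplied by
\begin{equation}\label{eq:ratio}
\prod_s\binom{m_s}{\kappa_s}\Big/\binom{m_s}{\kappa_s+a_s},\qquad m_s=|J_s|.
\end{equation}
Since $m_s\ge2k_s$, for $|z-k_s|\le3\sqrt{Lk_s}$ we have
\[
\binom{m_s}{z}\Big/\binom{m_s}{z+1}=\frac{z+1}{m_s-z}=\frac{k_s}{m_s-k_s}\Big(1\pm O\big(\sqrt{L/k_s}\big)\Big).
\]
Moreover, $k_s/(m_s-k_s)=\sum p_i/\sum(1-p_i)$ lies between $e^{-\lambda u_s}$ and $e^{-\lambda l_s}$. Thus \eqref{eq:ratio} is at most $\exp(\lambda\beta+O(\sqrt L\,\|a\|))\le e^4$. Summing over $\kappa$ and the outside part gives $N(T+\alpha)\le(e^4+\negl)N(T)$.
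\end{proof}

\section{Basic algorithmic primitives}\label{sec:prim}

We now handle the two parts of \eqref{eq:split}. The instance is given in compressed form with $D$ pairs, and we keep the notation of Section~\ref{sec:struct}.

\subsection{Sum-approximation for the exceptional items}

Following \cite{GMW18}, $\tilde\nu\ge0$ is a \emph{$(1\pm\delta)$-sum-approximation} of $\nu\ge0$ if each prefix sum of $\tilde\nu$ is within a factor $1\pm\delta$ of that of $\nu$. This relation is preserved by sums, shifts and positive scalings. By summation by parts, it implies
\begin{equation}\label{eq:parts}
\sum_y\tilde\nu(y)G(y)\in(1\pm\delta)\sum_y\nu(y)G(y)\quad\text{for every nonincreasing }G\ge0.
\end{equation}
An integer-valued function of total mass $U$ can be \emph{sparsified} in one scan to a $(1\pm\delta)$-sum-approximation with $O(1+\delta^{-1}\log U)$ nonzero values. To do so, keep a position only when the prefix sum has grown by a factor $1+\delta$ since the last kept position.

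A faster randomized routine for exceptional items appears in \cite[Section 2.4]{CMMZ26}. The following simpler one is enough here.

\begin{lemma}\label{lem:exc}
Let $\nu(y)=|\{Y\subseteq E:|Y|\le K,\ W_Y=y\}|$. In time $\tO(D+\eps^{-2})$ we can compute a $(1\pm\eps/10)$-sum-approximation of $\nu$ with $\tO(1/\eps)$ nonzero values.
\end{lemma}
\begin{proof}
Let $u=\lceil100K/\eps\rceil$. Cut $E$, in sorted order, into $u$ blocks of size $1$, then $u$ blocks of size $2$, then $u$ blocks of size $4$, and so on. The last block may be incomplete. Lower every weight to the minimum in its block, and let $\nu'$ be the resulting function. Its prefix sums are at least those of $\nu$.

For the converse, let $E_0$ be the union of the first blocks of sizes $2,4,8,\dots$. Every other lowered block that is not a singleton can be mapped into the preceding original block. By (F1), among the sets counted by a prefix sum of $\nu'$, those avoiding $E_0$ number at most the same prefix sum of $\nu$. The first block of size $2^a$ is preceded by $u2^{a-1}$ items in blocks of size $2^{a-1}$. By (F2), a uniformly random counted set therefore meets $E_0$ with probability at most $2K/u\le\eps/50$.

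It remains to approximate $\nu'$. There are $\tO(1/\eps)$ blocks; let block $t$ have size $m_t$ and weight $c_t$. Let $\nu_{t,j}$ count the $j$-element subsets of the first $t$ blocks by weight. The case $j=0$ is trivial. For $j\ge1$, conditioning on the last block used gives
\[
\nu_{t,j}(y)=\sum_{s\le t}\ \sum_{l=1}^j\binom{m_s}{l}\nu_{s-1,j-l}(y-lc_s).
\]
Process $j=1,\dots,K$ in order. Compute the inner sum for each $s$, and add these functions along a balanced binary tree. Obtain each $\nu_{t,j}$ as a sum of logarithmically many tree nodes. Sparsify every intermediate function with $\delta=\eps/(100KL)$.

Each result passes through at most $KL$ sparsifications, and all masses are at most $(n+1)^K$. So the additional error is at most $\eps/50$, and each sparsified function has size $\tO(1/\eps)$. We compute $\tO(1/\eps)$ functions in total. Return the sum over $j\le K$ for the last $t$.
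\end{proof}

\subsection{Evaluating the characteristic function}

We use the nonuniform FFT \cite{DR93,AD96} in the following form.

\begin{lemma}[Nonuniform FFT]\label{lem:nufft}
Consider the matrix with entries $e^{2\pi\ii(m_1\alpha_j+m_2\beta_j)}$, where $\alpha_j,\beta_j$ are real, the columns are $j\in[d]$, and the rows are the integer pairs with $|m_1|\le M_1$ and $|m_2|\le M_2$. This matrix, or its transpose, can be applied to a vector $v$ with entrywise error $2^{-b}\|v\|_1$ in time $(d+M_1M_2)\cdot\mathrm{poly}(b,\log(dM_1M_2))$.
\end{lemma}

Indeed, round $\alpha_j$ and $\beta_j$ to dyadic grids of spacing about $1/(8M_1)$ and $1/(8M_2)$. Expanding the two remaining exponentials to $O(b)$ Taylor terms reduces the task to $O(b^2)$ ordinary two-dimensional FFTs.

\begin{lemma}\label{lem:char}
Let $\varphi(t)=\Ex[e^{\ii tS}]$. Given $P_1,P_2\ge1$, we can compute $\varphi$ with negligible error at all points $t=2\pi(m_1/P_1+m_2/P_2)$ with $|m_1|\le M_1$ and $|m_2|\le M_2$, in time $\tO(D+M_1M_2)$.
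\end{lemma}
\begin{proof}
Write $\varphi(t)=\prod_{i\in I}(1+u_i)$, where $u_i=p_i(e^{\ii tW_i}-1)$. Put $V=\sum_i|u_i|^2$ and $s_j=\sum_iu_i^j$ for $j\le10L$. By the binomial theorem, these are linear combinations of the sums $\sum_ip_i^je^{\ii ltW_i}$ with $0\le l\le j$, and their conjugates. After grouping equal weights, Lemma~\ref{lem:nufft} computes them for all $t$ with $\mathrm{poly}(L)$ bits of precision.

Since $p_i\le1/2$, we have $|1+u_i|^2\le1-|u_i|^2$, so $|\varphi(t)|\le e^{-V/2}$. If the computed value of $V$ exceeds $L$, return $0$. Otherwise $V\le L+1$. In that case write $\varphi(t)=e^{s_1}G(1)$, where
\[
G(z)=\prod_{i\in I}(1+zu_i)e^{-zu_i}=\sum_{j\ge0}G_jz^j.
\]
Here $|e^{s_1}|\le1$. The inequality $|(1+w)e^{-w}|\le e^{|w|^2/2}$ gives $|G(z)|\le e^{2V}$ on $|z|=2$, and hence $|G_j|\le e^{2V}2^{-j}$. So the terms with $j>10L$ are negligible. The others follow from $G_0=1$ and
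\[
jG_j=\sum_{l=2}^j(-1)^{l-1}s_lG_{j-l}.
\]
Since $|s_l|\le n$, this recurrence loses only $O(L^2)$ bits of precision.
\end{proof}

\subsection{Counting subsets of the inner items}

\begin{lemma}\label{lem:inner}
Given $d$ integers $x\in[0,T]$, in time $\tO(D+d+\sqrt n/\eps)$ we can compute numbers $\widehat N(x)$ such that, except with negligible probability, all of them satisfy
\[
N_I(x)\le\widehat N(x)\le N_I(x)+O(\eps/L)\cdot N_I(x+h)+\negl\cdot Z_Ie^{\lambda x}.
\]
\end{lemma}
\begin{proof}
For now suppose that $h$ is known.

\paragraph{Smooth windows.}
Let $\Psi$ be the distribution function of $1/2$ plus the sum of $L$ independent uniform variables on $[0,1/(2L)]$. It increases from $0$ to $1$ on $[1/2,1]$. For each \emph{scale} $\Delta=1,2,4,\dots,2^{\lceil\log_2(T+1)\rceil}$, put $H=\max\{h,\Delta\}$ and
\[
f_\Delta(y)=e^{-\lambda y}\Big(\Psi\big(\tfrac y\Delta\big)-\Psi\big(\tfrac y{2\Delta}\big)\Big),
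\qquad
\omega_\Delta(y)=\Psi\big(1+\tfrac yH\big)-\Psi\big(\tfrac y{4H}\big).
\]
Both functions take values in $[0,1]$. The first is supported in $[\Delta/2,2\Delta]$. The second equals $1$ on that interval and is supported in $[-H/2,4H]$. Set $y=x+1-S$, an integer that is at most $T+1$. Telescoping gives
\[
N_I(x)=Z_Ie^{\lambda(x+1)}\sum_\Delta\Ex[f_\Delta(y)].
\]

\paragraph{Random periods.}
A \emph{random period of size} $P_0$ is a number $P$ such that $1/P$ is uniform in $[1/(2P_0),1/P_0]$. For fixed $z$ and $w\le P_0/2$,
\begin{equation}\label{eq:hash}
\Pr[\,|z-mP|\le w\text{ for some integer }m\ne0\,]=O(w/P_0).
\end{equation}
Indeed, the event requires $|z|\ge P_0/2$. Then $z/P$ is uniform on an interval of length at least $1/4$, and it must fall within $w/P_0$ of an integer. Sampling $1/P$ on a grid of $2^L$ points changes the probabilities we use by a negligible amount.

For each scale, choose random periods $P_1$ of size $L^2RH$ and $P_2$ of size $L^2\Delta/\eps$. Write $g^P(y)=\sum_{m\in\Z}g(y+mP)$, and define
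\[
\widetilde N(x)=Z_Ie^{\lambda(x+1)}\sum_\Delta\Ex\big[\omega_\Delta^{P_1}(y)\,f_\Delta^{P_2}(y)\big].
\]
The expectation is over $S$ only. Each integrand lies between $f_\Delta(y)$ and $1$, so $\widetilde N(x)\ge N_I(x)$ always. The excess has two sources.

First, $y$ may lie in a translate of $[-H/2,4H]$ by a nonzero multiple of $P_1$. By Lemma~\ref{lem:cover}, $y$ lies in $R$ fixed intervals of length $h\le H$, except with negligible probability. By \eqref{eq:hash} and a union bound, with probability $1-O(1/L)$ none of these intervals meets such a translate at any scale. This source then contributes $\negl\cdot Z_Ie^{\lambda x}$, since $e^\lambda=O(nT)$.

Second, $y$ may lie in $[-H/2,4H]$ and within $2\Delta$ of a nonzero multiple of $P_2$. This is impossible if $H=\Delta$. Otherwise $H=h\ge2$, and the subsets of $I$ concerned have weight in $[x+1-4h,\,x+h]$. There are at most $N_I(x+h)$ of them, and each has probability at most $e^4/(Z_Ie^{\lambda(x+1)})$. By \eqref{eq:hash}, each is affected with probability $O(\eps/L^2)$ at a given scale. So this source contributes $O(\eps/L)N_I(x+h)$ in expectation.

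By Markov's inequality, $\widetilde N(x)$ satisfies the claimed upper bound with probability at least $1/2$.

\paragraph{Computation.}
The Laplace transform of the distribution $\Psi$ is
\[
\psi(z)=e^{-z/2}\Big(\frac{1-e^{-z/(2L)}}{z/(2L)}\Big)^L,
\qquad |\psi(z)|\le(4L/|z|)^L\quad(\operatorname{Re}z\ge0).
\]
The $m$-th Fourier coefficients of $\omega_\Delta^{P_1}$ and $f_\Delta^{P_2}$ are, respectively,
\[
a_m=\frac{e^{Hz}\psi(Hz)-\psi(4Hz)}{P_1z}\ \text{ at }z=\frac{2\pi\ii m}{P_1},
\qquad
b_m=\frac{\psi(\Delta z)-\psi(2\Delta z)}{P_2z}\ \text{ at }z=\lambda+\frac{2\pi\ii m}{P_2},
\]
with $a_0$ defined by continuity. Hence $|b_m|\le|m|^{-1}(LP_2/(\Delta|m|))^L$ for $m\ne0$, and the same holds for $a_m$ with $P_1/H$ in place of $P_2/\Delta$. We may therefore truncate the two series at
\[
M_1=\lceil2LP_1/H\rceil=\tO(\sqrt n),\qquad M_2=\lceil2LP_2/\Delta\rceil=\tO(1/\eps),
\]
with uniform error $O(2^{-L})$. Up to negligible error, the expectation at scale $\Delta$ is
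\[
\sum_{|m_1|\le M_1,\ |m_2|\le M_2}a_{m_1}b_{m_2}\overline{\varphi(t)}\,e^{\ii t(x+1)},
\qquad t=2\pi(m_1/P_1+m_2/P_2).
\]
Lemma~\ref{lem:char} computes the coefficients, and Lemma~\ref{lem:nufft} evaluates the sum at all $d$ points. We compute $\ln Z_I$ directly in $\tO(D)$ time. Finally we add a bound on the numerical error, so that the result remains at least $N_I(x)$.

\paragraph{Unknown $h$.}
Run this procedure $L$ times independently for each power of two in $[1/(2L),1/\lambda]$ in place of $h$. Let $\widehat N(x)$ be the minimum of the results, as in the Count-Min sketch \cite{CM05}. The lower bound holds for every guess. For the correct guess, the probability that all $L$ runs violate the upper bound at some $x$ is at most $(T+1)2^{-L}$.
\end{proof}

\section{Main algorithm}\label{sec:main}

\subsection{Counting with multiplicities}

\begin{theorem}\label{thm:mult}
Given an $n$-item instance in compressed form with $D$ pairs, we can compute a $(1\pm\eps/2)$-approximation of $N(T)$ in time $\tO(D+\sqrt n/\eps+\eps^{-2})$, with negligible failure probability.
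\end{theorem}
\begin{proof}
Find a tight $\lambda$ and the sets $I$ and $E$. Compute $\tilde\nu$ by Lemma~\ref{lem:exc}. Use Lemma~\ref{lem:inner} on its support to return
\[
\sum_{y\le T}\tilde\nu(y)\widehat N(T-y).
\]
Both bounds in Lemma~\ref{lem:inner} are nondecreasing in $x$, so \eqref{eq:parts} applies to each. By \eqref{eq:split}, the output is at least $(1-\eps/10)(1-\negl)N(T)$. Since $\sum_{Y\subseteq E}Z_Ie^{\lambda(T-W_Y)}\le B$, it is at most
\[
(1+\eps/10)\big(N(T)+O(\eps/L)N(T+h)+\negl\cdot B\big).
\]
By \eqref{eq:h} and tightness, this is at most $(1+\eps/2)N(T)$.
\end{proof}

\subsection{Compressing a sorted array (proof of Theorem~\ref{thm:main})}

Set
\[
\eta=\frac{\eps}{10L^2},\qquad M=\lceil L^3/\eta\rceil,\qquad u=\lceil n^{2/3}\eta^{1/3}\rceil+1,\qquad g=8LMu.
\]
Thus $g=\tO((n/\eps)^{2/3}+1/\eps)$. Initially all items are \emph{active}. While the number $m$ of active items is at least $Lg$, perform the following \emph{round}.

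\begin{enumerate}
\item Let $b=\lfloor m/(Lg)\rfloor$. Cut the first $Lgb$ active items into $L$ consecutive \emph{sections}, each consisting of $g$ consecutive \emph{groups} of $b$ items.
\item Read the first and last weight of each group. Their difference is the \emph{width} of the group. Let $\delta_j$ be the $(g/2)$-th smallest width in section $j$.
\item Choose $j<L$ with $\delta_{j+1}\le2\delta_j$. The \emph{targets} are the $g/2$ narrowest groups of section $j+1$.
\item Independently for each target, read a uniformly random member and assign its weight to all $b$ items of the target. These items become inactive.
\end{enumerate}
When the loop ends, read the remaining active items.

The index in Step 3 exists, since otherwise $\delta_2\ge1$ and $\delta_L\ge2^{L-2}>T$. A round deactivates $gb/2\ge m/(4L)$ items, so there are at most $L^2$ rounds. After each round we store the list of surviving groups. A position in the active list can then be translated to a position in the input with $O(L^2)$ lookups. Hence the procedure takes $\tO(g)$ time and produces a compressed instance with $D=\tO(g)$ pairs.

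\begin{lemma}\label{lem:round}
Let $A$ be the whole instance before a round, including its inactive items, and let $A'$ be the instance after the round. With probability $1-O(L^{-6})$, we have $N_{A'}(T)\in(1\pm\eta)N_A(T)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Lemma~\ref{lem:round}]
With probability $1-O(L^{-4})$, all rounds together change the count by a factor in $(1\pm\eta)^{L^2}\subseteq1\pm\eps/5$. Apply Theorem~\ref{thm:mult} to the final instance. The total relative error is at most $\eps$. The time is $\tO((n/\eps)^{2/3}+\sqrt n/\eps+\eps^{-2})$. The middle term can be dropped, because it equals $((n/\eps)^{2/3})^{3/4}(\eps^{-2})^{1/4}$.
\end{proof}

\subsection{Analysis of one round (proof of Lemma~\ref{lem:round})}

Let $\delta=\delta_j$. Let $H_1,\dots,H_{g/2}$ be the targets in sorted order, and let $H'_t$ be the replacement of $H_t$. Each target has width at most $2\delta$. If $\delta=0$, then $A'=A$, so assume $\delta>0$.

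Section $j$ contains $g/2=4LMu$ groups of width at least $\delta$. Taking every $u$-th one gives \emph{guards} $G_1,\dots,G_{4LM}$. The weights of items in different guards differ by at least
\[
\Delta=(u-1)\delta.
\]
The guards precede all targets and do not change during the round.

Fix a tight $\lambda$ for $A$; it is used only in the analysis. Let $w^*$ be the largest weight in $G_{2LM}$, and put $p^*=1/(1+e^{\lambda w^*})$.

\paragraph{Case (a): $Mbp^*\le L^2$.}
Let $P$ be the union of the last $2LM$ guards. Then $\sum_{i\in P}p_i\le2L^3$, so $Q(|X\cap P|>4L^3)$ is negligible. By \eqref{eq:tilt}, a uniformly random solution of $A$ contains at most $5L^3$ items of $P$ in expectation. By (F2), it contains any given target item with probability at most $5L^3/(2LMb)$. So it meets $H_1$ with probability at most $3L^2/M\le3\eta/L$.

No weight in $H'_t$ exceeds a weight in $H_{t+1}$. Mapping $H_{t+1}$ to $H'_t$ and applying (F1), we get
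\[
N_{A'}(T)\ge N_{A\setminus H_1}(T)\ge(1-3\eta/L)N_A(T).
\]
Likewise, no weight in $H_t$ exceeds a weight in $H'_{t+1}$. Therefore
\[
Z_{A'}\le Z_A(1+e^{-\lambda w^*})^b\le Z_Ae^{2bp^*}\le2Z_A.
\]
It follows that $B_{A'}=O(n)N_{A'}(T)$. We can now repeat the argument with $A$ and $A'$ exchanged, obtaining $N_A(T)\ge(1-3\eta/L)N_{A'}(T)$. So in this case the lemma holds for every outcome of the sampling.

\paragraph{Case (b): $Mbp^*>L^2$.}
Since $Mb\le n$, we have $p^*>1/n$, and hence $w^*\le L/\lambda$. Cut the first $2LM$ guards into $L$ runs of $2M$ guards. The weights of some run lie in an interval of length $1/\lambda$. In particular,
\begin{equation}\label{eq:lamdelta}
\lambda\Delta\le1/M.
\end{equation}
Let $P^-$ and $P^+$ be the lighter and heavier halves of this run, each with $Mb$ items. If $p$ is the least $p_i$ in the run, then every $p_i$ in the run lies in $[p,3p]$, and $\mu:=Mbp>L^2$.

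Put $\tau=\Delta/3$. Fix a twice continuously differentiable function $\chi$ that decreases from $1$ to $0$ on $[-1/2,1/2]$ and is constant on either side. For an instance $C$, define
\[
\Phi(C)=\sum_{X\subseteq C}\chi\Big(\frac{W_X-T}{\tau}\Big),
\qquad
\Gamma(C)=|\{X\subseteq C:|W_X-T|\le\tau\}|.
\]
Then $N_C(T-\tau)\le\Phi(C)$ and $|\Phi(C)-N_C(T)|\le\Gamma(C)$.

\begin{claim}\label{cl:anti}
Every instance $C$ containing the guards satisfies $\Gamma(C)\le30\Phi(C)/M+\negl\cdot B_C$.
\end{claim}
\begin{proof}
Call $X$ typical if $|X\cap P^+|\ge\mu/2$ and $|X\cap P^-|\le\min\{4\mu,2Mb/3\}$. By Bernstein's inequality, \eqref{eq:tilt} and \eqref{eq:lamdelta}, at most $\negl\cdot B_C$ of the sets counted by $\Gamma(C)$ are atypical.

For a typical counted set $X$, exchange an item $i\in X\cap P^+$ for an item $i'\in P^-\setminus X$. There are at least $\mu Mb/6$ ways to do so. The resulting set $Y$ has weight at most $T+\tau-\Delta<T-\tau$.

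Given $Y$, there are at most $4\mu+1\le5\mu$ choices for $i'$. Given $Y$ and $i'$, the weight $W_i=W_X-W_Y+W_{i'}$ lies in a known interval of length $2\tau<\Delta$. This interval meets at most one guard, so there are at most $b$ choices for $i$. Double counting bounds the number of typical counted sets by $30N_C(T-\tau)/M$.
\end{proof}

By the claim and tightness, $\Phi(A)\in(1\pm O(1/M))N_A(T)$.

Let $A_t$ be the instance in which the first $t$ targets have been replaced. Changing the weights of one target within its range changes the weight of any subset by at most $2b\delta=\theta\tau$, where $\theta=6b/(u-1)\le12b/u$. Using $b\le n/(Lg)$ and $u^3\ge n^2\eta$, we get
\begin{equation}\label{eq:theta}
g\theta^2\le\frac{144n^2}{L^2gu^2}=\frac{18n^2}{L^3Mu^3}\le\frac{18}{L^6}\le1.
\end{equation}
In particular, $\theta\le1/4$.

Condition on $A_{t-1}$. Let $W^0$ be the weights obtained from it by lowering every item of $H_t$ to the minimum weight in $H_t$, and let $\Phi^0$ be the corresponding value of $\Phi$. Now raise these items by arbitrary offsets $d_i\in[0,2\delta]$. The term of $X$ can change only if $W^0_X-T\in[-\tau/2-\theta\tau,\tau/2]$, and every such $X$ is counted by $\Gamma(A_{t-1})$. Taylor's theorem shows that the new value of $\Phi$ is
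\[
\Phi^0+\gamma\sum_{i\in H_t}d_i\pm O\big(\theta^2\Gamma(A_{t-1})\big),
\qquad
\gamma=\frac1\tau\sum_{X\ni i}\chi'\Big(\frac{W^0_X-T}{\tau}\Big).
\]
Here $\gamma$ does not depend on $i\in H_t$, because these items have equal weights in $W^0$. Also $|\gamma|=O(\Gamma(A_{t-1})/\tau)$.

Apply this expansion to the true offsets and to the offsets of $H'_t$. The expected sum of the latter equals the sum of the former. Hence
\[
\Phi(A_t)-\Phi(A_{t-1})=\xi_t+\zeta_t,
\]
where $\xi_t$ has conditional mean zero, $|\xi_t|=O(\theta\Gamma(A_{t-1}))$, and $|\zeta_t|=O(\theta^2\Gamma(A_{t-1}))$.

Similarly, the increments of $\ln B_{A_t}$ are independent and have mean zero. Since $\ln(1+e^{-\lambda w})$ is $\lambda$-Lipschitz in $w$, they are bounded by $\lambda\theta\tau\le\theta/M$. By \eqref{eq:theta} and Kolmogorov's inequality, $B_{A_t}\le3B_A$ for all $t$, except with probability $O(M^{-2})$.

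Stop the process at the first $t$ for which $\Phi(A_t)>2\Phi(A)$ or $B_{A_t}>3B_A$. Before that time, Claim~\ref{cl:anti} gives $\Gamma(A_t)=O(\Phi(A)/M)$. By \eqref{eq:theta}, the stopped martingale $\sum\xi_t$ has variance $O(\Phi(A)^2/M^2)$, and the stopped sum $\sum|\zeta_t|$ is $O(\Phi(A)/M)$. Since $1/M\le\eta/L^3$, with probability $1-O(L^{-6})$ we have
\[
|\Phi(A_t)-\Phi(A)|\le\eta\Phi(A)/3
\]
up to and including the stopping time.

When both good events hold, the process never stops. Then the last bound applies to $A'$, and $\Gamma(A')=O(\Phi(A)/M)$. Therefore
\[
|N_{A'}(T)-N_A(T)|\le\Gamma(A')+\eta\Phi(A)/3+\Gamma(A)\le\eta N_A(T).
\]
This proves Lemma~\ref{lem:round}. \qed

\section{Lower bounds (proof of Theorem~\ref{thm:lower})}\label{sec:lower}

Let $s\le n/2$ be a sufficiently large power of two. Put $b=\lfloor n/(2s)\rfloor$, $m=sb$ and $T=\lfloor ms/10\rfloor$. For $\xi\in\{0,1\}^s$, form the following array of $n$ entries:
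\begin{itemize}
\item first, as many zeros as are needed to reach length $n$;
\item then the \emph{auxiliary items} $1,2,4,\dots,s$;
\item then, for $j=0,\dots,s-1$, a block of $b$ \emph{main items} of weight $s+j+\xi_j$.
\end{itemize}
The array is sorted for every $\xi$, and each entry depends on at most one bit of $\xi$. The zeros multiply the count by a fixed factor, so we ignore them.

\begin{lemma}\label{lem:sens}
There is an absolute constant $c>0$ such that, for any main weights in $[s,2s]$, lowering one main weight from $w+1$ to $w\ge s$ increases $\ln N(T)$ by at least $c/s$.
\end{lemma}
\begin{proof}
Let $F(x)$ count the subsets of the other $m-1$ main items with weight at most $x$. For $x\le T$, such a subset has at most $m/10$ items. So a set counted by $F(x-2s)$ can be extended by one item in at least $m/2$ ways, and each resulting set arises at most $m/10$ times. This gives $F(x)\ge2F(x-2s)$.

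For $x\in\{T,T-s\}$, a set with weight in $(x-s,x]$ has at least $m/30$ items. Removing any of them gives a set counted by $F(x-s)$, which arises at most $m$ times. Hence $F(x)\le31F(x-s)$, and so $F(T)\le31^2F(T-2s)$.

The auxiliary items form each sum $0,\dots,2s-1$ exactly once. The number of new solutions is therefore
\[
F(T-w)-F(T-w-2s)\ge\frac{F(T-w)}2\ge\frac{F(T)}{2\cdot31^2}.
\]
The number of old solutions is at most $4sF(T)$.
\end{proof}

Thus changing a bit of $\xi$ from $1$ to $0$ increases $\ln N(T)$ by at least $cb/s$. On the other hand, a given output is correct only if $\ln N(T)$ lies in a particular interval of length at most $3\eps$.

\paragraph{Randomized algorithms.}
By Yao's principle, it suffices to consider a uniform $\xi$ and a deterministic algorithm that reads at most $s/2$ entries. Conditioned on what it reads, $f\ge s/2$ bits remain uniform. We apply Erd\H{o}s's argument for the Littlewood--Offord problem \cite{Erdos45}. The cube $\{0,1\}^f$ can be partitioned into $\binom f{\lfloor f/2\rfloor}=O(2^f/\sqrt s)$ chains. On each chain, the output is correct for at most $1+3\eps s/(cb)$ points. Since $b\ge n/(4s)$, the success probability is
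\[
O\Big(\frac1{\sqrt s}+\frac{\eps s^{3/2}}n\Big).
\]
This is less than $2/3$ when $s$ is a sufficiently small constant multiple of $\min\{n,(n/\eps)^{2/3}\}$ and $n$ is large. This proves part 1.

\paragraph{Deterministic algorithms.}
Choose $s=\Theta(n)$ with $b\ge2/c$. If at most $s/2$ entries are read, set the unread bits all to $0$ or all to $1$. The two values of $\ln N(T)$ differ by at least $cb/2\ge1>3\eps$, so no output is correct for both. This proves part 2.

\paragraph{Unsorted arrays.}
Let $T=1$. If every weight is $1$, the count is $n+1$. If one uniformly random weight is changed to $0$, the count is $2n$. A $(1\pm1/4)$-approximation distinguishes the two cases, and this requires reading $\Omega(n)$ entries. This proves part 3. \qed

\end{document}
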